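\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gs}{\sigma}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kb}{\overline K}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\core}{\operatorname{core}}

\title{Monolithic modules over generalized Weyl algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the injective hulls of the simple modules over a down-up algebra $A(\alpha,\beta,\gamma)$ are locally artinian exactly when both roots of $X^2-\alpha X-\beta$ are roots of unity, with no restriction on the field or the parameters. Musson proved this for noetherian down-up algebras in characteristic zero. Our main tool is a criterion for generalized Weyl algebras $R(\gs,a)$ over arbitrary affine commutative algebras. If the field has characteristic zero or is uncountable, or if $\gs$ is locally finite, the property holds exactly when all primitive factor rings have Krull dimension at most one. We also classify the noetherian generalized down-up algebras with the property, and settle the case of skew polynomial and skew Laurent rings over every field.
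\end{abstract}

\section{Introduction}

In Roseblade's terminology, a module with a smallest nonzero submodule is {\it monolithic}, and that submodule is its {\it lith}. This paper concerns the following condition on a ring $A$.
$$(\diamond)\qquad \mbox{All finitely generated monolithic left $A$-modules are artinian.}$$
The condition says that injective hulls of simple modules are locally artinian. A survey can be found in \cite{M2}. The positive results closest to our subject are for the following rings.
\begin{itemize}
\item[(A.1)] Fully bounded noetherian rings \cite{Ja}.
\item[(A.2)] Prime noetherian rings of Krull dimension at most one, \cite{M1} Proposition 5.5.
\item[(A.3)] Down-up algebras $A(\alpha,\beta,\gamma)$ such that both roots of $X^2-\alpha X-\beta$ are roots of unity \cite{D}, \cite{CLP}, \cite{CM}.
\item[(A.4)] Skew polynomial algebras $R[x;\gs]$, with $R$ affine and commutative, whose simple modules are all finite dimensional \cite{BCM1}.
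\end{itemize}
On the other hand $(\diamond)$ is known to fail in these cases.
\begin{itemize}
\item[(B.1)] The remaining noetherian down-up algebras in characteristic zero \cite{CM}, \cite{M2}. The family $A_\eta=A(1+\eta,-\eta,1)$, with $\eta\neq0$ not a root of unity, was left open in \cite{CM}, and its treatment in \cite{M2} needs characteristic zero.
\item[(B.2)] The remaining algebras $R[x;\gs]$ with $R$ affine and commutative, provided the base field is uncountable \cite{BCM1}. For coefficient rings of dimension one see also \cite{BCM2}, \cite{BCM3}.
\item[(B.3)] The complex Weyl algebras $A_n$ with $n\ge2$ \cite{S}.
\end{itemize}
There are also classifications for enveloping algebras of solvable Lie algebras \cite{HL} and for Ore extensions of a polynomial ring in one variable \cite{CHL}.

We give one criterion which accounts for (A.3), (A.4), (B.1) and (B.2). Let $A=R(\gs,a)$ be a generalized Weyl algebra over a commutative noetherian Jacobson ring $R$. We prove that $(\diamond)$ forces
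\begin{equation}\label{kd}
\mbox{every primitive factor ring of $A$ to have Krull dimension at most one.}
\end{equation}
Conversely, (\ref{kd}) implies that a finitely generated monolithic module is artinian whenever its lith has infinite length over $R$ (Theorem \ref{main}). The full equivalence of $(\diamond)$ and (\ref{kd}) holds for all skew polynomial and skew Laurent rings over $R$ (Corollary \ref{skew}). This removes the uncountability hypothesis from (B.2), answering a question in \cite{BCM1}. For $R$ affine over a field $K$, the equivalence holds for every $a$ and every $K$-automorphism $\gs$ if $K$ has characteristic zero, is uncountable, or is algebraic over a finite field. It holds over every field if $\gs$ is locally finite (Theorem \ref{aff}), and in that case $(\diamond)$ can be read off from the orbits of $\gs$ (Theorem \ref{geo}).

In Section 5 we deduce the classification of down-up algebras with $(\diamond)$ over all fields, extend it to generalized down-up algebras, and also remove the noetherian hypothesis for down-up algebras. The last section deals with two questions from \cite{M2} and records what we have not been able to prove.

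\section{The constructions.}

Throughout, $R$ is a commutative noetherian ring, $\gs$ is an automorphism of $R$, and $a\in R$. The {\it generalized Weyl algebra} $A=R(\gs,a)$ of \cite{Ba} is generated by $R$, $x$ and $y$, with relations
$$xr=\gs(r)x,\qquad yr=\gs^{-1}(r)y,\qquad yx=a,\qquad xy=\gs(a)\qquad(r\in R).$$
It is noetherian and $\Z$-graded, with $R$-basis $v_n=x^n$, $v_{-n}=y^n$ $(n\ge0)$. Writing $r_{[n]}=r\gs(r)\cdots\gs^{n-1}(r)$, we have
\begin{equation}\label{xy}
x^ny^n=\gs(a_{[n]}),\qquad y^nx^n=\gs^{1-n}(a_{[n]}).
\end{equation}
Arguments ``by symmetry'' use the isomorphism $A\cong R(\gs^{-1},\gs(a))$ which exchanges $x$ and $y$.

The {\it conjugates} of an element or ideal are its images under the powers of $\gs$. An ideal $I$ is {\it stable} if $\gs(I)=I$, and {\it periodic} if it has finitely many conjugates. For stable $I$ we have $A/IA=(R/I)(\gs,a)$. The ring $R$ is {\it $\gs$-simple} if it has no proper nonzero stable ideal. As $R$ is noetherian, there are no strict inclusions between conjugates of an ideal. Put $\core(I)=\bigcap_i\gs^i(I)$. The cores of prime ideals are the {\it $\gs$-prime} ideals.

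Suppose that $R$ is $\gs$-prime, meaning that $0$ is a $\gs$-prime ideal. Then $R$ is reduced and its minimal primes are conjugate. Hence each nonzero stable ideal contains a regular element, and if there are $\ell$ minimal primes, then $r$ is a zero divisor if and only if $r_{[\ell]}=0$. A periodic prime which is not minimal has nonzero core. We say that $R$ is
\begin{itemize}
\item[(1)] {\it special} if there is a regular element $c$ such that each periodic, non-minimal prime contains a conjugate of $c$;
\item[(2)] {\it orbital} if $0=\core(\fm)$ for a non-periodic maximal ideal $\fm$ such that $\{i\mid a\in\gs^i(\fm)\}$ is bounded above or bounded below;
\item[(3)] {\it tame} if either $R$ is artinian, or $R$ is $\gs$-simple of dimension one and $a$ is regular.
\end{itemize}
A $\gs$-prime ideal $Q$ is called special, orbital or tame if $R/Q$ is. Note that $\gs$-simple rings, and hence tame rings, are special with $c=1$. Condition (1) is a form of the condition used in \cite{Jo} and \cite{LM} to study primitivity.

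Call an $A$-module a {\it witness} if it is cyclic, monolithic and non-artinian, and its lith has infinite length over $R$ and has the same annihilator in $A$ as the whole module. We give two constructions of witnesses. The first uses the module $A/A(x-1)$, as does \cite{M2}, but realizes the extension inside a module of sequences.

\begin{proposition}\label{seq}
If $R$ is orbital and not $\gs$-simple, then $A$ has a witness.
\end{proposition}

\begin{proof}
Take $\fm$ as in (2), put $\kappa=R/\fm$, and for $r\in R$ let $r(i)$ be the image of $\gs^{-i}(r)$ in $\kappa$. By symmetry we can assume that $b=\sup\{i\mid a(i)=0\}$ is an integer or $-\infty$. The ideals $\bigcap_{i\ge n}\gs^i(\fm)$ and $\bigcap_{i\le n}\gs^i(\fm)$ are comparable with their images under $\gs$, so they are stable, and hence zero. Therefore
\begin{equation}\label{dense}
\mbox{if $r\ne0$, the set $\{i\mid r(i)\neq0\}$ is unbounded in both directions.}
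\end{equation}
The set of all functions $s:\Z\to\kappa$ is an $A$-module, with
$$(rs)(i)=r(i)s(i),\qquad (xs)(i)=s(i-1),\qquad (ys)(i)=a(i)s(i+1).$$
Let $\Phi=\bigoplus\kappa e_i$ be the submodule of finitely supported functions, so that $xe_i=e_{i+1}$ and $ye_{i+1}=a(i)e_i$. The ideals $\gs^i(\fm)$ are distinct, so a nonzero submodule of $\Phi$ contains some $\kappa e_i$. It therefore contains the submodule $L=\bigoplus_{i>b}\kappa e_i$. If $\sum r_nv_n$ kills $L$, then applying it to $e_i$ gives $r_n(i+n)=0$ for all large $i$. Thus $L$ is faithful by (\ref{dense}).

Let $H$ be the characteristic function of $\{i\ge0\}$. Modulo $\Phi$ we have $x(rH)\equiv\gs(r)H$ and $y(rH)\equiv a\gs^{-1}(r)H$. So $M'=\Phi+RH$ is a submodule. By (\ref{dense}) we can identify $M'/\Phi$ with $R$, and its submodules are then the stable ideals. A proper nonzero stable ideal contains a regular element, so its powers are distinct by Nakayama's lemma. Hence $M'/\Phi$ is not artinian.

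Suppose that $U$ is a nonzero submodule of $M'$ with $U\cap\Phi=0$. Then $U$ maps isomorphically onto a nonzero stable ideal $I$. For $r\in I$ let $s_r\in U$ be the element congruent to $rH$. Then $r's_r=rs_{r'}$ and $xs_r=s_{\gs(r)}$ for $r,r'\in I$. No $\gs^i(\fm)$ contains $I$. So the first equation shows that there is a unique function $t$ with $s_r=rt$ for all $r\in I$, and the second shows that $t$ is constant. For $0\neq r\in I$ the function $r(t-H)$ has finite support. By (\ref{dense}) this gives both $t=1$ and $t=0$, a contradiction.

Thus $M'$ is monolithic with lith $L$. Since $AH$ maps onto $M'/\Phi$, it is a witness.
\end{proof}

\begin{lemma}\label{sp}
Let $R$ be special, with $c$ as in {\rm (1)}. Then each nonzero stable ideal $I$ contains some $c_{[n]}$, and only finitely many height one primes are periodic.
\end{lemma}

\begin{proof}
The primes minimal over $I$ are not minimal in $R$, and they are all fixed by some $\gs^e$ with $e\geq1$. So $c_{[e]}$ lies in the stable ideal $\sqrt I$, and $c_{[ej]}\in(\sqrt I)^j\subseteq I$ for large $j$. A periodic prime of height one is conjugate to one of the finitely many primes minimal over $c$, and this gives the second statement.
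\end{proof}

The next construction takes place in the total quotient ring $F$ of $R$, a finite product of fields. When $a=0$ the lith is the simple module used in \cite{BCM1} Section 4, and the result should be compared with \cite{BCM1} Proposition 5.3.

\begin{proposition}\label{frac}
Suppose that $R$ is special and has infinitely many primes. If $\dim R\ge2$, or $a$ is a zero divisor, then $A$ has a witness. When $a=0$ there is a witness killed by $y$.
\end{proposition}

\begin{proof}
Make $F$ an $A$-module by letting $x$ act as the bijection $f\mapsto c^{-1}\gs(f)$, and $y$ as $ax^{-1}$. Then $x^nf=c_{[n]}^{-1}\gs^n(f)$ for $n\geq0$. The ascending union $L=\bigcup_n Rc_{[n]}^{-1}$ satisfies $xL=L$, so it is a submodule, and $L=A1$. Let $U$ be a nonzero submodule of $F$. Then $I=U\cap R$ is nonzero, and it is stable because $\gs(r)=c(xr)$. By Lemma \ref{sp}, $I$ contains some $\gs^{-n}(c_{[n]})$, and applying $x^n$ gives $1\in U$. Thus $F$ is monolithic with lith $L$. Since $R\subseteq L$, the lith has infinite length over $R$.

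If $\dim R=1$ there are infinitely many primes of height one. If $\dim R\ge 2$ there are infinitely many inside any prime of height two. So by Lemma \ref{sp} we can choose a non-periodic prime $\fp$ of height one, which is not maximal if $\dim R\ge2$. We have $\gs^i(c)\in\fp$ for only finitely many $i$, so $L_\fp=R_\fp c_{[n]}^{-1}$ for some $n$. Take a regular element $r\in\fp$. The image of $(rc_{[n]})^{-1}$ in $F/L$ generates an $R$-module which is killed by $r$ and has nonzero localization at $\fp$. As $\fp$ is minimal over $r$, it is an associated prime of this module. Hence there is $f\in F$ whose image $g\in F/L$ has annihilator $\fp$ in $R$.

Now $x$ is bijective on $F/L$, and $Rx^ng\cong R/\gs^n(\fp)$. The primes $\gs^n(\fp)$ are pairwise incomparable, so the sum $\sum_{n\in\Z}Rx^ng$ is direct. Also $v_ng\in Rx^ng$. It follows that $AJg\cap Rg=Jg$ for each ideal $J$ of $R$. So $Ag$ is not artinian if $\fp$ is not maximal. If $a$ is a zero divisor, then $y^\ell$ kills $F$ by (\ref{xy}). The nonzero submodules $Ax^ng\subseteq\bigoplus_{j>n-\ell}Rx^jg$, $n\geq 0$, then form a descending chain with zero intersection. In both cases $Af$ is not artinian.

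Finally, an element of $A$ acts on $F$ as an operator $\sum f_n\gs^n$ with $f_n\in F$. Let $\pi$ be the projection of $F$ onto one of its field factors. Since $\gs$ has infinite order and the minimal primes are conjugate, the homomorphisms $\pi\gs^n|_R$ are distinct. If the operator kills $R$, Dedekind's lemma gives $\pi(f_n)=0$ for all $n$ and $\pi$. So $\ann_AL=\ann_AF$, and $Af$ is a witness.
\end{proof}

\begin{theorem}\label{con}
Suppose that $R$ is special or orbital, and has infinitely many primes. If $R$ is not tame, then $A$ has a witness.
\end{theorem}

\begin{proof}
Since $\gs$-simple rings are special, Proposition \ref{seq} lets us assume that $R$ is special. By Proposition \ref{frac} we can also assume that $\dim R=1$ and $a$ is regular. Then $R$ is not $\gs$-simple. By Lemma \ref{sp} there is a non-periodic maximal ideal $\fm$. A regular element lies in only finitely many conjugates of $\fm$, so $\core(\fm)=0$ and $R$ is orbital. Now Proposition \ref{seq} applies.
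\end{proof}

\section{The criterion.}

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian Jacobson ring and $A=R(\gs,a)$. The following are equivalent.
\begin{itemize}
\item[(a)] Every primitive factor ring of $A$ has Krull dimension at most one.
\item[(b)] Every special or orbital $\gs$-prime ideal of $R$ is tame.
\item[(c)] Every finitely generated monolithic $A$-module whose lith has infinite length over $R$ is artinian.
\end{itemize}
In particular they all follow from $(\diamond)$. They are equivalent to $(\diamond)$ if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $Q$ is the core of a non-periodic maximal ideal and $a$ is regular modulo $Q$, the ideal $Q$ is special or orbital.
\end{itemize}
\end{theorem}

We use \cite{BV} Theorem 1.2, which says the following. If $\dim R=m<\infty$, then $A$ has Krull dimension $m$, unless some maximal ideal $\fm$ of height $m$ is periodic or satisfies $a\in\gs^i(\fm)$ for infinitely many $i$; in that case the Krull dimension is $m+1$. Hence
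\begin{equation}\label{bv}
\mbox{if $Q$ is tame, then $A/QA$ has Krull dimension one.}
\end{equation}
The proof of Theorem \ref{main} begins with a description of the simple modules. For $a=1$ it parallels the primitivity criterion in \cite{Jo}.

\begin{lemma}\label{simple}
Let $V$ be a simple $A$-module, and $Q$ the largest stable ideal of $R$ which kills $V$. Then $Q$ is $\gs$-prime, and one of the following holds.
\begin{itemize}
\item[(i)] $V$ is torsion-free over $R/Q$, and $Q$ is special.
\item[(ii)] $Q=\core(\fm)$ for a non-periodic maximal ideal $\fm$, and $V=\bigoplus V_n$ is a graded module in which each $V_n$ is zero or isomorphic to $R/\gs^n(\fm)$. If infinitely many $V_n$ are nonzero, then $Q$ is orbital.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $v\in V$ whose annihilator $\fp$ in $R$ is prime. Then $V=\sum Rv_nv$ and $\gs^n(\fp)$ kills $v_nv$. So $Q=\core(\fp)$, and every associated prime of $V$ contains a conjugate of $\fp$. As $\fp$ was an arbitrary associated prime, all the associated primes are conjugate. We can assume that $Q=0$.

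Suppose that $\fp$ is periodic. Then $\fp$ is minimal and $V$ is torsion-free. Put $W_n=\sum_{|j|\le n}Rv_jv$, and for $n\ge1$ let
$$J_n=\{r\mid rx^nv\in W_{n-1}\},\qquad J_n'=\{r\mid ry^nv\in W_{n-1}+Rx^nv\}.$$
Then $V$ has an exhaustive filtration by $R$-modules with factors $R/\fp$, $R/J_1$, $R/J_1'$, $R/J_2,\ldots$. Applying $x$ and $y$ gives $\gs(J_n)\subseteq J_{n+1}$ and $\gs^{-1}(J'_n)\subseteq J'_{n+1}$. Since $R$ is noetherian, $\fp$ and all the $J_n,J_n'$ are conjugates of finitely many ideals $I_1,\ldots,I_s$. As $R$ is reduced, some regular element $c$ lies in every $I_j+\ann I_j$. If a prime $\fq$ contains no conjugate of $c$, then each factor of the filtration localizes at $\fq$ to $0$ or $R_\fq$, so $V_\fq$ is free. Suppose that such a $\fq$ is periodic and not minimal. Passing to a conjugate we can assume that $\fq\supseteq\fp$, so $V_\fq\ne0$. But $\core(\fq)\neq0$, so $\core(\fq)V=V$ and $\fq V_\fq=V_\fq$. This is impossible, and (i) holds.

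Suppose that $\fp$ is not periodic, and let $V_n=\ann_V\gs^n(\fp)$. No associated prime of $V$ contains two conjugates of $\fp$, so the sum $V=\sum V_n$ is direct, and it is a grading. A nonzero $R$-submodule of $V_n$ generates $V$, and so equals $V_n$. In particular $\fp$ is maximal. If $n>0$ and $V_n\neq0$, then $V_0=y^nV_n=y^nx^nV_0$, so $a\notin\gs^i(\fp)$ for $0\le i<n$ by (\ref{xy}). Likewise if $V_{-n}\ne0$, then $a\notin\gs^i(\fp)$ for $-n\le i<0$. This proves (ii).
\end{proof}

We call $V$ {\it bounded} if (ii) holds with only finitely many $V_n$ nonzero. Then $V$ has finite length over $R$ and is killed by powers of $x$ and $y$, so $A/\ann V$ is artinian.

If $R$ is $\gs$-prime with total quotient ring $F$, the {\it rank} of an $R$-module $N$ is the length of $F\otimes_RN$ over $F$.

\begin{lemma}\label{rank}
If $R$ is $\gs$-prime, every finitely generated monolithic $A$-module $N$ has finite rank.
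\end{lemma}

\begin{proof}
Regard $T=F[x^{\pm1};\gs]$ as an $A$-module, with $y$ acting as $ax^{-1}$. We claim that it has no simple submodule. Such a submodule would contain an element $w\neq0$ with $ew=w$ for some primitive idempotent $e$ of $F$. Now $D=eTe=eF[x^{\pm\ell};\gs^\ell]$ is a skew Laurent ring over a field, and $eT$ is a free left $D$-module. So $(1-x^\ell)w\neq0$, and by simplicity $w=z(1-x^\ell)w$ for some $z\in T$. Then $eze$ is an inverse of $e(1-x^\ell)$ in $D$, which is absurd.

Suppose that $N$ has infinite rank. It suffices to embed a nonzero submodule of $N$ in $T$. Some regular element of $R$ is a sum of elements each killed by a minimal prime. So there is $v\in N$, killed by a minimal prime $\fp$, such that $Av$ has infinite rank. By symmetry we can assume that $P=\sum_{n\ge0}Rx^nv$ has infinite rank. In $F\otimes N$ each $Fx^nv$ has length at most one. It is not contained in $\sum_{0\le j<n}Fx^jv$, since otherwise that sum would be stable under $x$. Hence $P$ is the direct sum of the modules $Rx^nv\cong R/\gs^n(\fp)$. If $e\in F$ is the primitive idempotent killed by $\fp$, then $v\mapsto e$ defines an embedding $P\to T$ of $R[x;\gs]$-modules.

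If $a$ is a zero divisor, then $y^\ell x^\ell=0$, so $Ax^\ell v\subseteq xP$. On $xP$ the element $y$ acts as $ax^{-1}$, so the $A$-module $Ax^\ell v$ embeds in $T$. If $a$ is regular, then $F\otimes A=T$, and the independence just proved gives $F\otimes Av\cong Te$. The natural map $A/A\fp\to Te$ is injective and factors through the surjection $A/A\fp\to Av$. So $Av$ embeds in $T$.
\end{proof}

\begin{proposition}\label{pos}
Let $M$ be a finitely generated monolithic $A$-module with lith $V$, and let $Q$ be as in Lemma \ref{simple}. Then $M$ is artinian in each of the following cases.
\begin{itemize}
\item[(i)] $Q$ is tame.
\item[(ii)] $V$ is bounded, and $x$ and $y$ act nilpotently on $M$.
\item[(iii)] $V$ is bounded, and $a$ is a zero divisor modulo $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
We start with the usual Artin--Rees argument. The module $\bigoplus Q^nMt^n$ is finitely generated over the noetherian ring $R[Qt](\gs,a)$, where $\gs(t)=t$. Its submodule $\bigoplus(V\cap Q^nM)t^n$ is therefore finitely generated, and it is killed by $Qt$. So for some $n$ we have $V\cap Q^nM=0$, and hence $Q^nM=0$.

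(i) Put $M_j=\ann_MQ^j$ and $B=A/QA$. By Lemma \ref{rank}, $M_1$ has finite rank over $R/Q$. Multiplication by a finite set of generators of $Q^j$ embeds the $R$-module $M_{j+1}/M_j$ in a finite direct sum of copies of $M_1$. So it is enough to show that a finitely generated $B$-module of finite rank is artinian. This is clear if $R/Q$ is artinian. Otherwise $a$ is regular modulo $Q$, and $B$ is prime, since it has the prime ring $T$ formed from $R/Q$ as an Ore localization. Each nonzero left ideal of $B$ has infinite rank, as one sees by multiplying by powers of $x$. So every element of a module of finite rank has essential annihilator, and is killed by a regular element $z$ of $B$. By (\ref{bv}), $B/Bz$ is artinian.

(ii) Suppose that $v_jM=0$ for $|j|\ge m$. Then $M$ is finitely generated over $R$. If $I=\ann_RV$, the Artin--Rees lemma gives $I^sM\cap V=0$ for some $s$. Put $J=\bigcap_{|j|<m}\gs^j(I^s)$. Then $AJM\subseteq I^sM$, so $AJM=0$. Since $R/J$ is artinian, so is $M$.

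(iii) Replacing $R$ by $R/Q^n$, we can assume that $a_{[e]}=0$ for some $e$. By (\ref{xy}), for $m\ge e$ we have
$$x^mA\subseteq Ax^{m-e},\qquad Ax^m\subseteq x^{m-e}A.$$
By the first inclusion the elements of $M$ killed by powers of $x$ form a submodule $\Gamma\supseteq V$, and since $\Gamma$ is finitely generated, $x^m\Gamma=0$ for some $m$. Then $x^mM\cap\Gamma=0$. By the second inclusion $Ax^{m+e}M\subseteq x^mM$, so this submodule is zero. By symmetry $y$ also acts nilpotently, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Q$ is special or orbital but not tame. The Jacobson ring $R/Q$ is not artinian, so it has infinitely many primes. By Theorem \ref{con}, $A/QA$ has a witness $M$, with lith $L$ say. So (c) fails. Also $M$ is a module over the primitive ring $A/\ann L$, so (a) fails by (A.2).

Now assume (b), and let $V$ and $Q$ be as in Lemma \ref{simple}. Then $Q$ is tame or $V$ is bounded. So (a) follows from (\ref{bv}), and (c) follows from Proposition \ref{pos} (i). Suppose that $(*)$ holds too and that $V$ is bounded. If $a$ is regular modulo $Q$, then $Q$ is tame and Proposition \ref{pos} (i) applies. If not, Proposition \ref{pos} (iii) applies. Hence $A$ has $(\diamond)$.
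\end{proof}

\begin{corollary}\label{skew}
Let $R$ be a commutative noetherian Jacobson ring, and let $S$ be $R[x^{\pm1};\gs]$ or $R[x;\gs]$. Then $S$ has $(\diamond)$ if and only if its primitive factor rings have Krull dimension at most one. For $S=R[x;\gs]$ this happens if and only if every simple $S$-module has finite length over $R$.
\end{corollary}

\begin{proof}
Condition $(*)$ is automatic when $a=1$ or $a=0$. This settles the case of $R[x^{\pm1};\gs]=R(\gs,1)$. Let $A=R(\gs,0)$, so that $R[x;\gs]=A/Ay$. Here no ideal is orbital, and $Q$ is tame only if $R/Q$ is artinian. If condition (b) of Theorem \ref{main} holds, then $A$ has all three properties in the statement, the last by Lemmas \ref{simple} and \ref{rank}. They pass to $A/Ay$. If (b) fails, Proposition \ref{frac} gives a witness killed by $y$, and $A/Ay$ has none of them.
\end{proof}

In particular \cite{BCM1} Theorem 1.2 is true over every field.

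\section{Affine coefficient rings.}

In this section $R$ is a finitely generated commutative algebra over a field $K$ with algebraic closure $\Kb$, and $\gs$ is $K$-linear. We call $\gs$ {\it locally finite} if $R$ is a sum of finite dimensional $\gs$-invariant subspaces. Let $X$ be the variety of $K$-algebra maps $z:R\to\Kb$. Then $\gs$ acts on $X$ by $z\mapsto z\circ\gs$.

\begin{theorem}\label{aff}
Assume one of the following.
\begin{itemize}
\item[(i)] $K$ has characteristic zero.
\item[(ii)] $K$ is algebraic over a finite field, or has infinite transcendence degree over its prime field.
\item[(iii)] $\gs$ is locally finite.
\end{itemize}
Then $R(\gs,a)$ has $(\diamond)$ if and only if all its primitive factor rings have Krull dimension at most one.
\end{theorem}

\begin{theorem}\label{geo}
Over any field, the following condition implies that $R(\gs,a)$ has $(\diamond)$.
\begin{itemize}
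\item[{\rm (G)}] The closure of every infinite orbit in $X$ is a curve, possibly reducible, which contains no periodic point and only finitely many zeros of $a$.
\end{itemize}
If $\gs$ is locally finite, or $a$ is a unit, then {\rm (G)} is equivalent to $(\diamond)$.
\end{theorem}

If $K$ is algebraic over a finite field then all orbits are finite. So over such a field every $R(\gs,a)$ has $(\diamond)$.

For $z\in X$, let $Z$ be the closure of its orbit and put $Q_z=\core(\ker z)$. The coordinate ring $\Kb[Z]$ is an integral extension of $R/Q_z$. So $\dim Z=\dim R/Q_z$, and each maximal ideal of $R/Q_z$ is the kernel of a finite, nonzero number of points of $Z$. A one-dimensional $\gs$-prime affine algebra is $\gs$-simple exactly when it has no periodic maximal ideal, and an element is regular exactly when it lies in only finitely many maximal ideals. Therefore
\begin{equation}\label{G}
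\mbox{(G) holds if and only if $Q_z$ is tame for all $z\in X$.}
\end{equation}

\begin{lemma}\label{lf}
If $\gs$ is locally finite, the special $\gs$-prime ideals are exactly the ideals $Q_z$.
\end{lemma}

\begin{proof}
We can embed $X$ in a vector space on which $\gs$ acts linearly. Let $G$ be the Zariski closure of $\langle\gs\rangle$ in the general linear group. Every $\gs$-stable closed subset of $X$ is $G$-stable, and $Z=\overline{Gz}$.

The set $Y=Z\setminus Gz$ is closed and $G$-stable, and is either empty or of smaller dimension than $Z$. So its ideal in $R/Q_z$ is nonzero and stable, and contains a regular element $c$. Let $\fq$ be a periodic, non-minimal prime of $R/Q_z$. The zero set in $Z$ of the nonzero ideal $\core(\fq)$ is $G$-stable and omits $z$, so it lies in $Y$. Hence $c$ belongs to every maximal ideal containing $\fq$, and so to $\fq$. Thus $Q_z$ is special.

Conversely suppose that $R$ is special, with $c$ as in (1). Let $m$ be the number of components of $G$, and choose $z$ at which $c_{[m]}$ does not vanish. Each component of $Z$ contains one of $z,\gs z,\ldots,\gs^{m-1}z$, so $c$ is regular in $\Kb[Z]$. Hence no $c_{[n]}$ lies in $Q_z$, and $Q_z=0$ by Lemma \ref{sp}.
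\end{proof}

Half of this lemma holds for every $\gs$. We do not need this for down-up algebras. In characteristic zero it was observed in \cite{BG} Section 3, and the method of reduction to a finite field is that of \cite{Am}. We use Hrushovski's theorem, \cite{H} Corollary 1.2, in the form given in \cite{V} Corollary 0.3: if $Y$ is an irreducible variety over $\overline{\mathbb F}_q$, defined over $\mathbb F_q$ with Frobenius map $\phi$, and $\tau:Y\to Y$ is dominant, then the points $z$ such that $\tau(z)=\phi^n(z)$ for some $n$ are dense in $Y$.

\begin{lemma}\label{hr}
Every special $\gs$-prime ideal of $R$ has the form $Q_z$.
\end{lemma}

\begin{proof}
By Lemma \ref{sp} it is enough to show that if $c$ lies in no minimal prime of $R$, then some orbit in $X$ contains no zero of $c$. We may replace $\gs$ and $c$ by $\gs^m$ and $c_{[m]}$, and so pass to an irreducible component of $X$. Thus we assume that $K=\Kb$ and $R$ is a domain.

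If $K=\overline{\mathbb F}_p$, choose $q$ so that $X$, $\gs$ and $c$ are defined over $\mathbb F_q$. There is a point $z$, not a zero of $c$, with $\gs z=\phi^nz$. Its orbit consists of the points $\phi^{nj}z$, and none of these is a zero of $c$.

In general take a Noether normalization $K[t]=K[t_1,\ldots,t_d]\subseteq R$ and a nonzero $g\in K[t]\cap Rc$. There are a finitely generated normal subring $D$ of $K$, and a subring $R_0=\gs(R_0)$ of $R$ which is a finite extension of $D[t]$, such that $R=K\otimes_DR_0$, $c\in R_0$ and $g\in D[t]\cap R_0c$. Choose a maximal ideal $\mathfrak s$ of $D$ with $g\notin\mathfrak sD[t]$. By going down, the primes minimal over $\mathfrak sR_0$ contract to $\mathfrak sD[t]$, so they do not contain $c$. Since $D/\mathfrak s$ is finite, the previous case gives a maximal ideal $\fn$ of $R_0$ containing no conjugate of $c$.

If $|R_0/\fn|=q$, then $\fn\cap D[t]$ contains a prime $\fq$ minimal over $I=(t_1^q-t_1,\ldots,t_d^q-t_d)$. As $D[t]/I$ is free of finite rank over $D$, we have $\fq\cap D=0$. By going down, some prime $\fn_0\subseteq\fn$ lies over $\fq$. The domain $R_0/\fn_0$ is a finite extension of $D$, so it embeds in $K$ over $D$. The resulting map $R_0\to K$ extends to a point of $X$ which kills no conjugate of $c$.
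\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Assume (G). Orbital ideals have the form $Q_z$ by definition, and special ideals do by Lemma \ref{lf} or \ref{hr}. So (\ref{G}) gives condition (b) of Theorem \ref{main}. It also gives $(*)$, since tame ideals are special. Hence $(\diamond)$ holds. Conversely, let $z$ have infinite orbit. Then $Q_z$ is special if $\gs$ is locally finite, and orbital if $a$ is a unit. In either case $(\diamond)$ implies that $Q_z$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aff}]
We verify $(*)$. Let $z$ have infinite orbit and suppose that $a$ is regular modulo $Q_z$. Then no $a_{[n]}$ vanishes on $Z$, so $a$ is regular in $\Kb[Z]$. Case (iii) follows from Lemma \ref{lf}.

For (i) we use Bell's theorem \cite{Be}: for an automorphism of an affine variety in characteristic zero, the set of $i\in\Z$ such that $\gs^iz$ lies in a given closed subset is the union of a finite set and finitely many doubly infinite arithmetic progressions. If $a$ vanished along a progression with difference $n$, then $a_{[n]}$ would vanish on $Z$. So $a$ has finitely many zeros on the orbit, and $Q_z$ is orbital.

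In case (ii) the transcendence degree must be infinite, since there is an infinite orbit. It suffices to find a dense orbit in $Z$ containing no zero of $a$, so we can assume that $K=\Kb$ and $R=K[Z]$. Write $R=K\otimes_{K_0}R_0$, where $K_0$ is a finitely generated field and $R_0=\gs(R_0)$ is an affine $K_0$-algebra containing $a$. Let $\fp\subseteq\ker z$ be a minimal prime of $R_0$. There is a $K_0$-embedding of $R_0/\fp$ in $K$, and it defines a point $z'$. No conjugate of $a$ lies in $\fp$, so $a$ has no zero on the orbit of $z'$.

Let $r_1,\ldots,r_s\in R_0$ be linearly independent over $K_0$. The orbit of $z$ is dense, so the matrix $(\gs^i(r_j))_{i,j}$ has an $s\times s$ minor outside $\ker z$. This minor is not in $\fp$, so it is not killed by $z'$. Hence no nonzero $K$-linear combination of the $r_j$ vanishes on the orbit of $z'$, and this orbit is dense.
\end{proof}

\section{Down-up Algebras.}

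Let $K$ be any field and $\alpha,\beta,\gamma\in K$. The down-up algebra $A(\alpha,\beta,\gamma)$ of Benkart and Roby \cite{BR} has generators $d,u$ and relations
$$d^2u=\alpha dud+\beta ud^2+\gamma d,\qquad du^2=\alpha udu+\beta u^2d+\gamma u.$$
It is noetherian exactly when $\beta\ne0$ \cite{KMP}. The following result is \cite{M2} Theorem 4.1 with both of its hypotheses removed.

\begin{theorem}\label{du}
For every field $K$ and all $\alpha,\beta,\gamma\in K$, the algebra $A(\alpha,\beta,\gamma)$ has $(\diamond)$ if and only if both roots of $X^2-\alpha X-\beta$ in $\Kb$ are roots of unity.
\end{theorem}

We first treat a larger class of noetherian algebras. For $f\in K[h]$ and $r,s,\gamma\in K$ with $rs\ne0$, the generalized down-up algebra $L(f,r,s,\gamma)$ of \cite{CS} has generators $d,u,h$ and relations
$$dh=(rh-\gamma)d,\qquad hu=u(rh-\gamma),\qquad du=s\,ud-f(h).$$
It is the generalized Weyl algebra $K[h,k](\gs,k)$, where $x=d$, $y=u$, $k=ud$ and
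\begin{equation}\label{sig}
\gs(h)=rh-\gamma,\qquad\gs(k)=sk-f(h).
\end{equation}

\begin{theorem}\label{gdu}
The algebra $L(f,r,s,\gamma)$ has $(\diamond)$ if and only if $r$ and $s$ are roots of unity, with one exception: if $K$ has characteristic zero, $r=1$, $\gamma\ne0$ and $f\in(s-1)K$, then $(\diamond)$ always fails.
\end{theorem}

\begin{proof}
The automorphism (\ref{sig}) is locally finite, so by Theorem \ref{geo} we need only decide when (G) holds in the plane $\Kb^2$.

First suppose that $K$ has characteristic zero, $r=1$ and $\gamma\ne0$. The operator $g\mapsto sg(h)-g(h-\gamma)$ on $K[h]$ is surjective, and its kernel consists of constants. Let $g$ be a preimage of $f$. Then $g$ is constant exactly when $f\in(s-1)K$. The element $w=k-g(h)$ satisfies $\gs(w)=sw$. If $s$ is not a root of unity, the functions $n\mapsto n^is^{jn}$ are linearly independent. So every point with $w\neq0$ has a dense orbit, and (G) fails. If $s$ is a root of unity, the orbit closures are finite unions of the curves on which $w$ is constant, and there are no periodic points. Thus (G) fails exactly when $k=w+g(h)$ vanishes on one of these curves, that is, when $g$ is constant.

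In all other cases the map $h\mapsto rh-\gamma$ has a periodic point $h_0$, and it has finite order if $r$ is a root of unity. There are three possibilities.

If $s$ is not a root of unity, some $\gs^e$ acts on the line $h=h_0$ as an affine map with multiplier $s^e$. This map has a fixed point and an infinite orbit, so (G) fails.

If $r$ and $s$ are roots of unity, some power of $\gs$ has the form $(h,k)\mapsto(h,k+p(h))$. The closure of an infinite orbit is then a finite union of lines on which $h$ is constant. These contain no periodic points, and each contains one zero of $k$. So (G) holds.

Finally suppose that $s$ is a root of unity and $r$ is not. After translating $h$ we can assume that $\gamma=0$. Since $s\ne r^j$ for $j\ge1$, there is $g$ with $sg(h)-g(rh)=f(h)-f(0)$. Then $w=k-g(h)$ satisfies $\gs(w)=sw-f(0)$. Consider the orbit of $(h,w)=(1,0)$. If $w\mapsto sw-f(0)$ has finite order, its closure contains the periodic point $(0,0)$. Otherwise $s=1$, $f(0)\ne0$ and $K$ has characteristic zero, and the orbit $\{(r^n,-nf(0))\}$ is dense in the plane. So (G) fails.
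\end{proof}

\begin{proposition}\label{nn}
No algebra $A=A(\alpha,0,\gamma)$ has $(\diamond)$.
\end{proposition}

\begin{proof}
With $\omega=du-\alpha ud-\gamma$, the relations are $d\omega=0=\omega u$.

Suppose that $\alpha=\gamma=0$. Define a linear form $\psi$ on $K[t]$ by $\psi(t^n)=1$ if $n$ is a factorial, and $\psi(t^n)=0$ otherwise. Then $M=K[t]\oplus K$ is a cyclic $A$-module, with $d(p,c)=(tp,0)$ and $u(p,c)=(0,\psi(p))$. If $p\neq 0$ has degree $m$, then $\psi(t^{j!-m}p)\neq0$ for large $j$. So $M$ is monolithic with lith $K$, and $M/K\cong K[t]$ is not artinian.

Now suppose that $(\alpha,\gamma)\ne(0,0)$. Choose $\lambda_0\in\Kb\setminus\{\gamma\}$ so that no term of the sequence given by $\lambda_n=\alpha\lambda_{n-1}+\gamma$ is zero. If $\alpha=0$, any $\lambda_0\ne0,\gamma$ will do. If $\alpha\ne0$, take $\lambda_0$ outside the subring generated by $\alpha^{\pm1}$ and $\gamma$, which is possible because $\Kb$ is not a finitely generated ring. Put $E=K(\lambda_0)$. Let $u$ act on $E[[t]]$ as multiplication by $t$, and set
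$$d\Big(\sum c_nt^n\Big)=\sum\lambda_nc_{n+1}t^n.$$
Then $\omega(\sum c_nt^n)=(\lambda_0-\gamma)c_0$, so $E[[t]]$ is an $A$-module. Applying some $\omega d^n$ shows that a nonzero submodule contains a nonzero constant. Since $du$ acts on constants as $\lambda_0$, the submodule contains $E[t]$. So $E[[t]]$ is monolithic with lith $E[t]$.

Let $v$ be the image of $\sum_{j\ge1}t^{j!}$ in $E[[t]]/E[t]$. It remains to show that $N=Av$ is not artinian. Grade $A$ by $\deg u=1$ and $\deg d=-1$. The gaps between the exponents $j!$ tend to infinity, so $\ann_Av$ is homogeneous. Thus $N$ is graded, with $v\in N_0$.

If the $\lambda_n$ are distinct, then $\alpha\ne0$, and for fixed $i$ the scalar $\lambda_{n+i}$ is an affine function of $\lambda_n$ with coefficients in $K$. So $A_0$ acts on $N$ through polynomials in $du$, and no nonzero polynomial in $du$ kills $v$. Hence $N_0\cong K[du]$ is not artinian over $A_0$, and $N$ is not artinian over $A$.

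Otherwise there is $e\geq 1$ with $\lambda_{n+e}=\lambda_n$ for large $n$. Then $1-u^e$ is an $A$-endomorphism of $N$. As $u$ is injective on $N$, the image of a nonzero element has at least two nonzero homogeneous components. So this endomorphism is injective and not surjective, and again $N$ is not artinian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{du}]
If $\beta=0$, then $0$ is a root and we use Proposition \ref{nn}. If $\beta\ne0$, then by \cite{KMP} the algebra is $R(\gs,ud)$, where $R$ is the polynomial ring $K[ud,du]$ and
$$\gs(ud)=du,\qquad\gs(du)=\alpha du+\beta ud+\gamma.$$
This automorphism is locally finite, so $(\diamond)$ is equivalent to (G). Let $r,s\in\Kb$ be the roots. In the coordinates $k=ud$ and $h=s\,ud-du$ on $\Kb^2$, the map $\gs$ takes the form (\ref{sig}) with $f=h$. Since $f$ is not constant, the proof of Theorem \ref{gdu} shows that (G) holds exactly when $r$ and $s$ are roots of unity.
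\end{proof}

\section{Remarks and Problems.}

\begin{itemize}
\item[(a)] We do not know whether $(*)$ can be dropped from Theorem \ref{main}. For affine $R$ the only fields in doubt have positive characteristic and finite, nonzero transcendence degree, and the only liths in doubt are finite dimensional. It would be enough to show that an automorphism of an affine variety with a dense orbit has a dense orbit avoiding any given nowhere dense closed subset.

\item[(b)] The Jacobson hypothesis is needed in Corollary \ref{skew}. If $\gs$ is a $K$-automorphism of $K[[t]]$ of infinite order, then $K[[t]][x;\gs]$ is primitive of Krull dimension two, yet it has $(\diamond)$ by \cite{BCM2}.

\item[(c)] Is $(\diamond)$ equivalent to (\ref{kd}) for every affine noetherian algebra over $\mathbb C$? Generalized Weyl algebras of higher rank are a natural next case.

\item[(d)] In \cite{M2} Section 5 it is suggested that all proper factor rings of $A_\eta$ have $(\diamond)$. It is also asked there whether a simple module over a noetherian ring has a locally artinian injective hull when the factor ring by its annihilator is artinian. We confirm the suggestion, and show that $A_\eta$ itself gives a negative answer to the question.
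\end{itemize}

\begin{proposition}
Suppose that $K$ has characteristic zero and that $\eta\neq0$ is not a root of unity. Then every proper factor ring of $A_\eta$ has $(\diamond)$, and $A_\eta$ has a cyclic, non-artinian, monolithic module with finite dimensional lith.
\end{proposition}

\begin{proof}
In the notation of Section 5, $R=K[h,w]$ with $\gs(h)=h-1$, $\gs(w)=\eta w$ and
$$a=w+(\eta-1)^{-1}h-(\eta-1)^{-2}.$$
Every point with $w\ne0$ has a dense orbit, so every nonzero stable ideal contains a power of $w$.

Let $I$ be a nonzero ideal of $A_\eta$. Inverting $x$ gives the ring $R[x^{\pm1};\gs]$. Its nonzero ideals meet $R$ in nonzero stable ideals, because $R$ is a domain and $\gs$ has infinite order. So $w^nx^n\in I$ for large $n$, and by symmetry $w^ny^n\in I$. Let $M$ be a finitely generated monolithic $A_\eta/I$-module, with $V$ and $Q$ as in Proposition \ref{pos}. If $wV=0$, then $Q=Rw$ is tame. Otherwise the normal element $w$ is injective on $M$, so $Q=0$, and $x^n$ and $y^n$ kill $M$. Then $V$ is $R$-torsion by (\ref{xy}), and so it is bounded by Lemma \ref{simple}. In both cases $M$ is artinian by Proposition \ref{pos}.

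For the second statement we modify the proof of Proposition \ref{seq}, taking $\fm=(ud,du)$. Since $w\notin\fm$, we have $\core(\fm)=0$. The set $\{i\mid a(i)=0\}$ contains $0$ and $-1$, and it is finite by the proof of Theorem \ref{aff} (i). Let $b'<b$ be its two largest elements. Change the action on functions in one place, by setting $(xs)(b+1)=0$ and $(ys)(b)=s(b+1)$. The relations still hold because $a(b)=0$. Take $\Phi=\bigoplus_{i>b'}Ke_i$, and let $H$ be the characteristic function of $\{i>b\}$. Then $\Phi$ is monolithic with lith $\bigoplus_{b'<i\le b}Ke_i$. A nonzero submodule of $\Phi+RH$ meeting $\Phi$ trivially would give, as before, a function $t$ which equals $1$ on $\{i>b\}$. But evaluating $xs_r=s_{\gs(r)}$ at $b+1$ gives $t(b+1)=0$. So $AH$ is the required module.
\end{proof}

\end{document}
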